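# A direct proof of the Fraser–Sargent classification of $S^1$-invariant free boundary minimal annuli and Möbius bands

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fraser and Sargent classified the free boundary minimal annuli and Möbius bands in Euclidean balls whose induced metric is $S^1$-invariant. Their proof goes through the critical metrics of the Steklov eigenvalues. We give a one-page proof that uses only Parseval's identity and the equation $c''=k^2c$. It needs the symmetry only along the boundary. We also give short, self-contained proofs of their theorems on critical and maximal invariant metrics.

## 1. Introduction

Let $A_T=[-T,T]\times\mathbb R/2\pi\mathbb Z$, and let $M_T$ be its quotient by $\iota(t,\theta)=(-t,\theta+\pi)$. Every compact Riemannian annulus or Möbius band is conformal to some $A_T$ or $M_T$. As in [FSa], a metric is *$S^1$-invariant* if it has the form $f(t)^2(dt^2+d\theta^2)$ in these coordinates. An immersion is $S^1$-invariant if its induced metric is. No ambient symmetry is assumed.

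In conformal coordinates, a *free boundary minimal annulus* in the closed unit ball $\mathbb B^N$ is a smooth map $u:A_T\to\mathbb B^N$ such that

$$u_{tt}+u_{\theta\theta}=0,\qquad u_t\cdot u_\theta=0,\qquad |u_t|=|u_\theta|=:f, \tag{1}$$

$$|u|=1\quad\text{and}\quad u_t=\pm fu\qquad\text{at } t=\pm T. \tag{2}$$

We allow branch points, that is, isolated zeros of $f$. A *free boundary minimal Möbius band* is such a map with $u\circ\iota=u$.

Expressions in $k$ are extended to $k=0$ by continuity, so there $\sinh(kt)/k=t$ and $k\coth kt=1/t$. We will use the following elementary fact.

> **(M)** For fixed $t>0$, the functions $\sinh(kt)/k$, $\ k\tanh kt$ and $k\coth kt$ of the real variable $k$ are even and strictly increasing in $|k|$.

For integers $m>n\ge0$, the function $m\tanh mt-n\coth nt$ increases strictly from $-\infty$ to $m-n$ on $(0,\infty)$. Let $T_{m,n}$ be its zero, and define on $A_{T_{m,n}}$

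$$X_{m,n}(t,\theta)=\Big(\frac{\cosh mt}{m}\,e^{im\theta},\ \frac{\sinh nt}{n}\,e^{in\theta}\Big),\qquad u_{m,n}=\frac{X_{m,n}}{|X_{m,n}(T_{m,n},0)|}.$$

For $n\ge1$ these are the Fraser–Sargent surfaces in $\mathbb C^2=\mathbb R^4$. For $n=0$ the target is $\mathbb C\times\mathbb R=\mathbb R^3$, and $u_{m,0}$ is the $m$-fold cover of the critical catenoid.

**Theorem 1** (Classification).

1. *Each $u_{m,n}$ is an $S^1$-invariant free boundary minimal immersion.*
2. *Let $u:A_T\to\mathbb B^N$ be a free boundary minimal annulus whose conformal factor $f$ is constant on each boundary circle. Then $T=T_{m,n}$ and $u=J\circ u_{m,n}$, for some integers $m>n\ge0$ and some linear isometric embedding $J$ of $\mathbb R^4$ (of $\mathbb R^3$ if $n=0$) into $\mathbb R^N$.*
3. *The Möbius bands among these maps are exactly those with $m$ even and $n$ odd.*

Every $S^1$-invariant immersion satisfies the hypothesis of part 2. So Theorem 1 contains the main theorem of Fraser and Sargent [FSa, Theorem 1.3].

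### Previous work

Fraser and Schoen computed the Steklov spectra of invariant metrics by separation of variables. They showed that the first normalized eigenvalue is maximized by $u_{1,0}$ on the annulus and by $u_{2,1}$ on the Möbius band [FS1, FS2]. Fan, Tam and Yu [FTY] maximized the higher eigenvalues among invariant metrics on the annulus, and found $u_{m,0}$ and $u_{m,1}$ as the maximizers. Fraser and Sargent [FSa] found the full family and proved the classification.

Some hypothesis is needed in Theorem 1, since non-rotational immersed examples exist [FHM]. The recent uniqueness theorem of Parise and Zhu [PZ] concerns embedded annuli in $\mathbb B^3$, so it does not cover this setting.

The only earlier proof of the classification that I know is the original one. It has three parts:

- The eigenvalues are put in order by a case analysis of their crossings ([FSa, Lemma 3.7] and [FTY, Lemmas 2.4, 2.5]).
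- The critical metrics are determined. For the annulus this requires differentiating the crossing values with respect to the ratio of the boundary lengths [FTY, Lemma 2.6].
- The induced metric of an invariant minimal surface is shown to be critical. This uses the first variation of eigenvalues, elliptic boundary estimates and the continuity of spectral projections [FSa, §5].

### What is new

The proof in Section 2 needs none of these three parts. It never orders eigenvalues or varies a metric. Its key is identity (6), which, summed over all frequencies, forces the two boundary circles to have equal length. The proof assumes symmetry only on the boundary. It also determines the map itself, a step left implicit in [FSa].

Separation of variables is used as in [FS1]. The monotonicity of $\sinh(kt)/k$ also appears in [FTY, Lemma 2.6(i)], where it compares derivatives of eigenvalues. We combine it with the usual device for proving Chebyshev's sum inequality.

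Sections 3 and 4 are not needed for the classification. They reprove the remaining theorems of [FSa], and Section 5 corrects an embeddedness assertion made there.

## 2. Proof of Theorem 1

**Parts 1 and 3.** The map $X=X_{m,n}$ is harmonic. Its derivatives

$$X_t=(\sinh mt\;e^{im\theta},\ \cosh nt\;e^{in\theta}),\qquad X_\theta=i\,(\cosh mt\;e^{im\theta},\ \sinh nt\;e^{in\theta})$$

are orthogonal, and both have squared length $1+\sinh^2mt+\sinh^2nt$. The norm $|X|$ is a strictly increasing function of $|t|$ alone. At $t=\pm T_{m,n}$ we have $X_t=\pm hX$, where $h=m\tanh mT_{m,n}=n\coth nT_{m,n}>0$. This proves part 1.

Composing with $\iota$ multiplies the two components of $X$ by $(-1)^m$ and $(-1)^{n+1}$. This proves part 3.

**Part 2.** Let $a,b>0$ be the values of $f$ at $t=-T$ and $t=T$. For $k\in\mathbb Z$ put

$$c_k(t)=\frac1{2\pi}\int_0^{2\pi}u(t,\theta)e^{-ik\theta}\,d\theta\in\mathbb C^N,\qquad x_k=c_k(-T),\qquad y_k=c_k(T).$$

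By (1) and (2), each $c_k$ solves

$$c''=k^2c,\qquad c'(-T)=-a\,c(-T),\qquad c'(T)=b\,c(T). \tag{3}$$

We have $|u|=1$ on both boundary circles and $|u_\theta|=a$ at $t=-T$. So Parseval's identity gives

$$\sum_k|x_k|^2=\sum_k|y_k|^2=1,\qquad \sum_k(k^2-a^2)|x_k|^2=0. \tag{4}$$

*Step 1: $a=b$.* For real $k$ put $s_k=\sinh(2kT)/k$. The function $w=c_k'+ac_k$ solves $w''=k^2w$ with $w(-T)=0$ and $w'(-T)=(k^2-a^2)x_k$. Hence $w(T)=s_k\,w'(-T)$, which is the first of the relations

$$(a+b)\,y_k=(k^2-a^2)\,s_k\,x_k,\qquad (a+b)\,x_k=(k^2-b^2)\,s_k\,y_k. \tag{5}$$

The second follows by exchanging the two ends. Take the real inner product of the first with $y_k$ and of the second with $x_k$, and subtract. Using the first relation once more, we get

$$|y_k|^2-|x_k|^2=(b-a)\,s_k\langle x_k,y_k\rangle=\frac{b-a}{a+b}\,(k^2-a^2)\,s_k^2\,|x_k|^2. \tag{6}$$

Suppose $a\ne b$. By (4) and (6), the series $\sum_k(k^2-a^2)s_k^2|x_k|^2$ converges absolutely to $0$. Subtracting $s_a^2$ times the last equation in (4) gives

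$$\sum_k(k^2-a^2)(s_k^2-s_a^2)\,|x_k|^2=0.$$

By (M), the coefficient of $|x_k|^2$ is positive unless $k^2=a^2$. Hence $(k^2-a^2)x_k=0$ for all $k$. Then every $y_k$ vanishes by (5), contradicting (4). So $a=b$.

*Step 2: there are exactly two frequencies.* Problem (3) is now invariant under $t\mapsto-t$, so the even and odd parts of $c_k$ solve it separately.

- The even part is a multiple of $\cosh kt$. If it is nonzero, then $k\tanh kT=a$, and so $|k|>a$.
- The odd part is a multiple of $\sinh(kt)/k$. If it is nonzero, then $k\coth kT=a$, and so $|k|<a$.

By (M), each case occurs for at most one value of $|k|$. Both occur, since otherwise the last sum in (4) would be nonzero. Call the two values $m$ and $n$. Then $m>n\ge0$, $\ T=T_{m,n}$, and

$$u=\frac{\cosh mt}{m}\,P(\theta)+\frac{\sinh nt}{n}\,Q(\theta),\qquad P=\operatorname{Re}(p\,e^{im\theta}),\quad Q=\operatorname{Re}(q\,e^{in\theta}).$$

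Here $p,q\in\mathbb C^N$, and we take $q$ real if $n=0$.

*Step 3: the coefficients.* Since $|u(\pm T,\theta)|=1$, we have $P\cdot Q=0$, and a linear combination of $|P|^2$ and $|Q|^2$ with positive coefficients is constant. Extend the dot product complex-bilinearly. Then

$$2P\cdot Q=\operatorname{Re}\big(p\cdot q\;e^{i(m+n)\theta}+p\cdot\bar q\;e^{i(m-n)\theta}\big),\qquad 2|P|^2=|p|^2+\operatorname{Re}\big(p\cdot p\;e^{2im\theta}\big),$$

and similarly for $|Q|^2$. Comparing frequencies gives $p\cdot p=p\cdot q=p\cdot\bar q=0$, and also $q\cdot q=0$ if $n>0$.

Thus $\operatorname{Re}p,\operatorname{Im}p,\operatorname{Re}q,\operatorname{Im}q$ are pairwise orthogonal. The first two have equal length, and so do the last two if $n>0$. At $(t,\theta)=(0,0)$, the equation $|u_t|=|u_\theta|$ reads $|\operatorname{Re}q|=|\operatorname{Im}p|$.

So $L(z_1,z_2)=\operatorname{Re}(z_1p+z_2q)$ is a scalar multiple of a linear isometric embedding of $\mathbb C^2$ (of $\mathbb C\times\mathbb R$ if $n=0$). We have $u=L\circ X_{m,n}$, and the condition $|u|=1$ on the boundary fixes the scalar. ∎

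## 3. Critical metrics

The Steklov eigenvalues $0=\sigma_0<\sigma_1\le\sigma_2\le\cdots$ of a metric are the numbers $\sigma$ for which some nonzero harmonic function $v$ has outward normal derivative $\sigma v$ on the boundary. The normalized eigenvalue $\bar\sigma_j$ is $\sigma_j$ times the boundary length. Two metrics are *$\sigma$-homothetic* if they are related by a conformal diffeomorphism whose conformal factor takes a single value on the boundary.

Following [FSa, Definition 4.1], an invariant metric is *critical for $\sigma_j$* if $\dot\sigma_j(0^-)\,\dot\sigma_j(0^+)\le0$ along every smooth path of invariant metrics through it with fixed boundary length. Both $T$ and $f$ may vary along the path.

**Theorem 2** ([FSa, Theorems 1.2 and 4.2]). *An invariant metric on the annulus is critical for some $\sigma_j$ with $j\ge1$ if and only if it is $\sigma$-homothetic to the metric induced by some $u_{m,n}$. The same holds on the Möbius band, with $m$ even and $n$ odd.*

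*Proof.* On the annulus we must show that criticality is equivalent to the two conditions $f(-T)=f(T)$ and $T=T_{m,n}$. Scale so that $f(-T)+f(T)=1$, and put $\gamma=f(-T)f(T)\le\frac14$.

The eigenspaces are spanned by functions $c(t)e^{\pm ik\theta}$ with $k\ge0$, where $c$ solves (3) with $a=\sigma f(-T)$ and $b=\sigma f(T)$. The condition at $-T$ makes $c$ a multiple of $\cosh (k(t+T))-a\sinh(k(t+T))/k$. The condition at $T$ then reads $k^2+ab=(a+b)\,k\coth 2kT$. So the positive eigenvalues are the roots of

$$\gamma\sigma+\frac{k^2}{\sigma}=k\coth 2kT,\qquad k=0,1,2,\dots \tag{7}$$

For a root $\sigma$, put $\kappa=\sigma\sqrt\gamma$. Then $\kappa\ne k$, since otherwise the left side of (7) would equal $2k\sqrt\gamma\le k$. Hence the roots are simple and form smooth branches. Differentiating (7) along a path gives

$$(k^2-\kappa^2)\,\dot\sigma=\sigma^2\big(\sigma\dot\gamma+2\dot T/s_k^2\big). \tag{8}$$

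By (7), each root exceeds $k\tanh 2kT$, so locally only finitely many branches lie below a given level. Each one-sided derivative of $\sigma_j$ is therefore the derivative of a branch through the value $\sigma=\sigma_j$.

*Case $f(-T)\ne f(T)$.* Here $\dot\gamma$ and $\dot T$ can be prescribed freely. Choose $\dot\gamma=2$ and $\dot T=-\sigma s_\kappa^2$. The right side of (8) becomes $2\sigma^3(1-s_\kappa^2/s_k^2)$, which has the sign of $k^2-\kappa^2$ by (M). Every branch through $\sigma_j$ then has $\dot\sigma>0$, so the metric is not critical.

*Case $f(-T)=f(T)$.* Here $\gamma=\frac14$ is maximal, so $\dot\gamma=0$ along every path. The roots of (7) are of two kinds:

$$\sigma=2k\tanh kT\quad(k\ge1),\qquad\qquad \sigma=2k\coth kT\quad(k\ge0).$$

Their eigenfunctions are even and odd in $t$, respectively. Since $\kappa=\sigma/2$, equation (8) shows that $\dot\sigma$ is a positive multiple of $\dot T$ for the first kind and a negative multiple for the second. So criticality requires branches of both kinds through $\sigma_j$. This means $m\tanh mT=n\coth nT$ for some $m,n$, which forces $m>n$ and $T=T_{m,n}$.

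Conversely, suppose $T=T_{m,n}$, and let $j$ be the least index with $\sigma_j=2m\tanh mT$. Locally $\sigma_j$ is the minimum of the branches through this value. Both kinds are present, so $\dot\sigma_j(0^+)\le0\le\dot\sigma_j(0^-)$ along every path.

On the Möbius band $f$ is even, so only the second case arises. The $\iota$-invariant eigenfunctions are those of the first kind with $k$ even and those of the second kind with $k$ odd. The same argument applies to these branches. ∎

## 4. Maximal metrics on the Möbius band

**Theorem 3** ([FSa, Theorem 1.1]). *For every $\ell\ge1$ and every invariant metric on $M_T$,*

$$\bar\sigma_{2\ell-1}=\bar\sigma_{2\ell}\le4\pi\ell\tanh(2\ell\,T_{2\ell,1}).$$

*Equality holds if and only if $T=T_{2\ell,1}$, that is, if and only if the metric is $\sigma$-homothetic to the one induced by $u_{2\ell,1}$.*

Like [FTY] and [FSa], we compare pairs of frequencies with a fixed sum. We estimate the sum of the two eigenvalues, which avoids locating their crossing.

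*Proof.* By the description of the spectrum in Section 3, the positive normalized eigenvalues are the numbers $2\pi\nu_k$ for $k\ge1$, each counted twice, where

$$\nu_k=k\tanh kT\quad(k\text{ even}),\qquad \nu_k=k\coth kT\quad(k\text{ odd}).$$

Thus $\bar\sigma_{2\ell-1}=\bar\sigma_{2\ell}$ is $2\pi$ times the $\ell$-th smallest $\nu_k$. Put $\tau=T_{2\ell,1}$ and $h=2\ell\tanh2\ell\tau=\coth\tau$.

At $T=\tau$ we have $\nu_{2\ell}=\nu_1=h$. By (M), the terms below $h$ are exactly $\nu_2,\nu_4,\dots,\nu_{2\ell-2}$, so the $\ell$-th smallest is $h$. It remains to find $\ell$ terms below $h$ when $T\ne\tau$. If $T<\tau$, take $\nu_2,\nu_4,\dots,\nu_{2\ell}$.

Let $T>\tau$. Split $\{1,\dots,2\ell\}$ into the $\ell$ pairs $\{m,n\}$ with $m$ even and $m+n=2\ell+1$. It suffices to show that $\min(\nu_m,\nu_n)<h$ for each pair.

If $mT\le2\ell\tau$, then $m<2\ell$, and so $\nu_m<h$. Otherwise $mT>2\ell\tau>1$, because $2\ell>h=\coth\tau>1/\tau$. The function $x\tanh x-x=-2x/(e^{2x}+1)$ increases for $x\ge1$, and $x\coth x-x=2x/(e^{2x}-1)$ decreases for $x>0$. Hence $\nu_m-m\le\nu_{2\ell}-2\ell$ and $\nu_n-n\le\nu_1-1$. Adding these gives

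$$\nu_m+\nu_n\le 2\ell\tanh2\ell T+\coth T.$$

The right side equals $2h$ at $T=\tau$. Its derivative $4\ell^2/\cosh^2 2\ell T-1/\sinh^2T$ is negative, since $\cosh2\ell T>\sinh 2\ell T>2\ell\sinh T$. Therefore $\nu_m+\nu_n<2h$. ∎

## 5. A remark on embeddedness

The arXiv version of [FSa] describes all the Möbius bands $u_{m,n}$ as embeddings. This must be read as "immersions". For even $m\ge4$, the points $(0,0)$ and $(0,2\pi/m)$ are distinct in $M_T$ and have the same image.

The remaining band $u_{2,1}$ is an embedding, as was shown in [FS2]. Indeed, every point of $M_T$ has a representative with $t\ge0$, and $|u_{2,1}|$ determines that $t$. If $t>0$, the second component determines $\theta$ modulo $2\pi$. If $t=0$, the first component determines $\theta$ modulo $\pi$.
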